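\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\bC}{\mathbb{C}}
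\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}

\begin{document}

\title[Tensor norms for C*-algebras of product systems]{Exactness and nuclearity for C*-algebras of product systems via tensor norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\it Mathematics Subject Classification.} 46L05, 46L06, 46L08}
\thanks{{\it Key words and phrases:} Product systems, tensor norms, finite alignment, nuclearity, exactness.}

\begin{abstract}
Kakariadis and Paraskevas have characterised exactness and nuclearity for C*-algebras of product systems in terms of the cores over the constructible ideals and, under alignment hypotheses, in terms of the coefficient algebra.
We give a short proof of these results that treats the two properties together.
In the first part we show that a C*-tensor norm which is minimal on every core is minimal on the fixed point algebra, provided that the cores are exact.
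In the second part we show, for compactly aligned saturated product systems over finitely aligned semigroups, that minimality passes from the coefficient algebra to the cores.
The argument also removes the strong finite alignment hypothesis from their nuclearity theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}

Product systems give a common description of semigroup C*-algebras, higher-rank graph algebras and crossed products by endomorphisms.
A basic problem is to decide from the initial data whether the resulting C*-algebra is exact or nuclear.

Fix a submonoid $P$ of a discrete group $G$ with identity $e$.
A product system $X = \{X_p\}_{p \in P}$ is a family of C*-correspondences over a \emph{coefficient algebra} $A = X_e$, with a multiplication that follows that of $P$.
Each representation $t$ of $X$ generates a C*-algebra $\ca(t)$.
The model is the Fock representation $\la$, which generates the \emph{Fock C*-algebra} $\T_\la(X)$.
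The words of degree $e$ in the generators and their adjoints densely span a C*-subalgebra $\bB_t$ of $\ca(t)$, which is the fixed point algebra $[\ca(t)]_e$ when $t$ is equivariant.
Sorting these words by the constructible ideals $\Bx \in \J$ of $P$ produces the \emph{cores} $\bK_{\Bx,t} \subseteq \bB_t$.
Precise definitions are in Section~\ref{S:ps}.
The problem thus has two halves: to go from the cores to $\ca(t)$, and to go from $A$ to the cores.

\subsection{Earlier reductions and compact alignment}

For $P = \bZ_+$ both halves were settled by Katsura \cite{Kat04}.
Kakariadis--Katsoulis--Laca--Li \cite{KKLL23} treated right LCM semigroups under the compact alignment condition that originates with Fowler \cite{Fow02}.
Katsoulis--Laca--Sehnem \cite{KLS24} used the cores over general submonoids of groups, for a class of product systems whose left actions contain the compacts.
A groupoid approach for left actions by compacts was developed by Hossain--Sundar \cite{HS25, HS26}.

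Kakariadis--Paraskevas \cite{KP26} settled the first half for every product system when $G$ is amenable.
For compactly aligned saturated product systems they also settled the second half, assuming that $P$ is finitely aligned in the case of exactness and strongly finitely aligned in the case of nuclearity.
They showed moreover that compact alignment cannot be omitted.
Their proofs rest on two gluing theorems, one for exactness and one for nuclear embeddings \cite[Theorems 2.6 and 2.11]{KP26}.
The latter assembles completely positive approximations from local lifts, Arveson's Extension Theorem and functions of a quasicentral approximate unit.

\subsection{Main results}

We prove the five main results of \cite{KP26}, and we keep their lettering.
In the first three the product system need not be saturated.

\begin{thmintro}[Theorem~\ref{T:exact}]
Suppose that $G$ is amenable and that $t$ is an equivariant representation of $X$.
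The C*-algebra $\ca(t)$ is exact precisely when all the cores $\bK_{\Bx,t}$ are exact.
\end{thmintro}

\begin{corintro}[Corollary~\ref{C:exact}]
Suppose that $G$ is amenable and that $t$ is an injective Fock covariant representation of $X$.
Exactness of $\T_\la(X)$, exactness of $\ca(t)$, and exactness of all the cores $\bK_{\Bx,t}$ are equivalent.
\end{corintro}

\begin{thmintro}[Theorem~\ref{T:nuclear}]
Suppose that $G$ is amenable and that $t$ is an equivariant representation of $X$.
The C*-algebra $\ca(t)$ is nuclear precisely when all the inclusions $\bK_{\Bx,t} \hookrightarrow [\ca(t)]_e$ are nuclear.
\end{thmintro}

The other two concern the coefficient algebra.

\begin{thmintro}[Theorem~\ref{T:faexact}]
Suppose that $P$ is finitely aligned and that $X$ is saturated and compactly aligned.
For exact $G$, exactness of $A$ is equivalent to exactness of $\T_\la(X)$.
For amenable $G$ it is also equivalent to exactness of $\ca(t)$, where $t$ is any injective Fock covariant representation.
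\end{thmintro}

\begin{thmintro}[Theorem~\ref{T:fanuclear}]
Suppose that $G$ is amenable, that $P$ is finitely aligned, and that $X$ is saturated and compactly aligned.
For an equivariant Fock covariant representation $t$, the C*-algebra $\ca(t)$ is nuclear precisely when the inclusion $t_e(A) \hookrightarrow [\ca(t)]_e$ is nuclear.
\end{thmintro}

Theorem E is stronger than its counterpart in \cite{KP26}, where $t$ is injective and $P$ is \emph{strongly} finitely aligned, meaning that each $pP \cap qP$ is a finite \emph{disjoint} union of principal right ideals.
For instance, it now covers every finitely generated submonoid of an abelian group.

\subsection{The method}

We construct no finite-dimensional approximations.
Exactness and nuclearity both say that certain C*-norms on algebraic tensor products are minimal.
We therefore fix an arbitrary C*-norm on $\ca(t) \odot D$ and propagate its minimality through the subalgebras
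\[
t_e(A), \qquad [t_s(X_s) t_s(X_s)^*], \qquad \bK_{\Bx,t}, \qquad \bB_t,
\]
in this order.
The first step is a spectral radius computation.
The second uses an identity $\prod_i (z - z_i) = 0$, where the $z_i$ are the parts of $z$ over principal ideals that cover $\Bx$.
It does not matter if these ideals overlap, which is why strong finite alignment is not needed.
The third step is an application of the Open Mapping Theorem, and it takes the place of both gluing theorems of \cite{KP26}.

Beyond elementary C*-algebra theory we quote three things, all of which are also used in \cite{KP26}: the Choi--Effros--Kirchberg characterisation of nuclearity, Kirchberg's theorem on ideals of exact C*-algebras (Theorem~\ref{T:kirchberg}), and the Fell bundle results that lead from $\bB_t$ to $\ca(t)$ (Theorem~\ref{T:fell}).
We assume none of the results proved in \cite{KP26}.

Several ideas come from earlier work.
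Testing nuclear maps on tensor norms is standard \cite[Section 3.8]{BO08}, and we need only the easy direction.
Mageira \cite[Proposition 5.2.1]{Mag07} compared the maximal and minimal tensor products component by component for C*-algebras graded by a semilattice.
Her components are linearly independent, while the cores need not be.
Adding the cores one at a time is the scheme of \cite{KLS24, KP26}.
Lemma~\ref{L:module} is a version for norms of \cite[Propositions B.7 and B.8]{Kat04}.
The compactness statement in Proposition~\ref{P:compact} and its role in the problem are due to \cite{KP26}; only the shorter induction is ours.
The product identity is modelled on relation (T4) of Laca--Sehnem \cite{LS22}.

\subsection{Contents}

Section~\ref{S:norms} contains the general results on tensor norms.
In Section~\ref{S:ps} we recall product systems and prove Theorem A, Corollary B and Theorem C.
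Theorems D and E are proved in Section~\ref{S:ca}.

\subsection{AI Statement}

The arguments and the text of this note were produced by Anthropic's language model Claude.

\section{Exactness and nuclear embeddings}\label{S:norms}

\subsection{Notation}

Ideals of C*-algebras are closed and two-sided, and $[Y]$ stands for the closed linear span of $Y$.
The algebraic, minimal and maximal tensor products are denoted by $\odot$, $\otimes$ and $\otimes_{\max}$.
The completion of $C \odot D$ in a C*-norm $\ga$ is denoted by $C \otimes_\ga D$.
Every such $\ga$ is a cross norm between $\|\cdot\|_{\min}$ and $\|\cdot\|_{\max}$, and $\otimes$ respects inclusions.
If $\phi$ is completely contractive and completely positive (c.c.p.), then $\phi \otimes \id$ is contractive both for the minimal and for the maximal norms.
These facts are in \cite[Chapter 3]{BO08}.

\begin{definition}
Let $K \subseteq C$ and $D$ be C*-algebras.
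A C*-norm $\ga$ on $C \odot D$ is \emph{minimal on $K$} if it agrees with $\|\cdot\|_{\min}$ on $K \odot D$.
\end{definition}

It suffices that $\ga \leq c \|\cdot\|_{\min}$ on $K \odot D$ for some constant $c$.
Indeed, the inclusion of $K \odot D$ then extends to a $*$-homomorphism $K \otimes D \to C \otimes_\ga D$, which must be contractive.

\subsection{Exactness}

A C*-algebra $K$ is \emph{exact} if the canonical surjection
\[
(K \otimes D)/(K \otimes L) \to K \otimes (D/L)
\]
is injective whenever $L$ is an ideal of a C*-algebra $D$.
For any C*-algebra $C$, the quotient $(C \otimes D)/(C \otimes L)$ is a completion of $C \odot (D/L)$.
We denote the corresponding C*-norm by $\ga_L$.

\begin{lemma}\label{L:exact}
A C*-subalgebra $K \subseteq C$ is exact if and only if $\ga_L$ is minimal on $K$ for every ideal $L$ of every C*-algebra $D$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an approximate unit of $L$.
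If $z \in (K \otimes D) \cap (C \otimes L)$, then $z = \lim_i z(1 \otimes e_i) \in K \otimes L$.
Hence the $\ga_L$-completion of $K \odot (D/L)$ is $(K \otimes D)/(K \otimes L)$.
\end{proof}

In particular, C*-subalgebras of exact C*-algebras are exact.
We also need the following theorem of Kirchberg \cite{Kir94, Kir95}; see \cite[Chapter 9]{BO08}, and also \cite[Theorem 10.2.4 and Proposition 3.7.6]{BO08}.

\begin{theorem}\label{T:kirchberg}
Let $I$ be an ideal of an exact C*-algebra $K$.
Then $K/I$ is exact, and for every C*-algebra $D$ the kernel of $K \otimes D \to (K/I) \otimes D$ equals $I \otimes D$.
\end{theorem}

\subsection{Nuclear embeddings}

A C*-algebra $C$ is \emph{nuclear} if $C \odot D$ has a unique C*-norm for every $D$.
A map $K \to C$ is \emph{nuclear} if it is a point-norm limit of compositions $\psi_i \circ \phi_i$ of c.c.p.\ maps $\phi_i \colon K \to M_{n_i}(\bC)$ and $\psi_i \colon M_{n_i}(\bC) \to C$.
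By Choi--Effros \cite{CE78} and Kirchberg \cite{Kir77}, $C$ is nuclear if and only if $\id_C$ is nuclear.

\begin{lemma}\label{L:nuclear}
Let $K$ be a C*-subalgebra of $C$.
\begin{enumerate}
\item If the inclusion $K \hookrightarrow C$ is nuclear, then for every $D$ all C*-norms on $C \odot D$ are minimal on $K$.
\item If the conclusion of \textup{(i)} holds and there is a conditional expectation of $C$ onto $K$, then $K$ is nuclear.
\end{enumerate}
In particular, the range of a conditional expectation on a nuclear C*-algebra is nuclear.
\end{lemma}

\begin{proof}
Let $z \in K \odot D$.
For (i), take $\phi_i$ and $\psi_i$ as above.
Since $M_{n_i}(\bC) \odot D$ has only one C*-norm, we get
\[
\|z\|_{C \otimes_{\max} D} = \lim_i \|(\psi_i \otimes \id)(\phi_i \otimes \id)(z)\|_{C \otimes_{\max} D} \leq \|z\|_{\min}.
\]
For (ii), tensoring the expectation with $\id_D$ gives $\|z\|_{K \otimes_{\max} D} \leq \|z\|_{C \otimes_{\max} D} = \|z\|_{\min}$.
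\end{proof}

\subsection{Permanence of minimality}

The following gluing lemma serves for both exactness and nuclearity.

\begin{lemma}\label{L:glue}
Let $J$ and $K$ be C*-subalgebras of $C$ with $JK \subseteq J$, and assume that $K$ is exact.
If a C*-norm $\ga$ on $C \odot D$ is minimal on $J$ and on $K$, then it is minimal on the C*-algebra $J + K$.
\end{lemma}

\begin{proof}
The sum of an ideal and a C*-subalgebra is closed.
Thus $J + K$ is a C*-algebra, and
\[
(J + K) \otimes D = J \otimes D + K \otimes D.
\]
Put $I := J \cap K$, so that $(J+K)/J = K/I$.
The map $(J + K) \otimes D \to (K/I) \otimes D$ vanishes on $J \otimes D$, and so Theorem~\ref{T:kirchberg} gives
\[
(J \otimes D) \cap (K \otimes D) = I \otimes D.
\]

By hypothesis, the inclusions of $J \odot D$ and $K \odot D$ extend to isometries
\[
\alpha \colon J \otimes D \to C \otimes_\ga D
\quad \text{and} \quad
\beta \colon K \otimes D \to C \otimes_\ga D.
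\]
They agree on $I \odot D$, and hence on $I \otimes D$.
Therefore $j + k \mapsto \alpha(j) + \beta(k)$ is a well-defined linear map on $(J+K) \otimes D$, and it extends the inclusion of $(J+K) \odot D$.
By the Open Mapping Theorem there is a constant $c$ such that every $z \in (J+K) \otimes D$ is a sum $j + k$ with $j \in J \otimes D$, $k \in K \otimes D$ and $\|j\| + \|k\| \leq c \|z\|$.
Hence $\ga \leq c \|\cdot\|_{\min}$ on $(J+K) \odot D$.
\end{proof}

The next lemma is needed only in Section~\ref{S:ca}.

\begin{lemma}\label{L:module}
Let $K$ be a C*-subalgebra of $C$, and let $Y \subseteq C$ be a linear subspace with $Y^* Y \subseteq K$ and $Y K \subseteq Y$.
If a C*-norm $\ga$ on $C \odot D$ is minimal on $K$, then it is minimal on the C*-algebra $[Y Y^*]$.
\end{lemma}

\begin{proof}
By density it suffices to consider $z \in \operatorname{span}(YY^*) \odot D$.
Write $z = u v^*$ for rows $u, v \in M_{1,n}(Y \odot D)$.
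With $\rho$ denoting the spectral radius, in either $C \otimes_\ga D$ or $C \otimes D$ we have
\[
\|z\|^2 = \rho(v u^* u v^*) = \rho\big((u^* u)(v^* v)\big).
\]
The matrix $(u^*u)(v^*v)$ and its powers lie in $M_n(K \odot D)$, where the two norms agree.
\end{proof}

\section{Product systems}\label{S:ps}

\subsection{Product systems and the Fock representation}

From now on $P$ is a submonoid of a discrete group $G$.
We follow the conventions of \cite{KP25, KP26}.
A \emph{product system} over $P$ is a family $X = \{X_p\}_{p \in P}$ of closed subspaces of some $\B(H)$, where $A := X_e$ is a C*-algebra, with $X_p X_q \subseteq X_{pq}$ and $X_p^* X_{pq} \subseteq X_q$ for $p, q \in P$.
Each $X_p$ is a Hilbert $A$-module for the inner product $\xi^* \eta$.

A \emph{representation} $t$ is a family of linear maps $t_p \colon X_p \to \B(H')$, with $t_e$ a $*$-homomorphism, such that
\[
t_p(\xi) t_q(\eta) = t_{pq}(\xi \eta)
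\quad \text{and} \quad
t_p(\xi)^* t_{pq}(\zeta) = t_q(\xi^* \zeta)
\]
for $\xi \in X_p$, $\eta \in X_q$ and $\zeta \in X_{pq}$.
It is \emph{injective} if $t_e$ is injective, and then each $t_p$ is isometric.
It is \emph{equivariant} if $t_p(\xi) \mapsto t_p(\xi) \otimes u_p$ extends to a $*$-homomorphism $\ca(t) \to \ca(t) \otimes \ca(G)$, where the $u_g$ are the canonical unitaries.

The \emph{Fock representation} $\la$ acts on the Hilbert $A$-module $\F X := \bigoplus_{r \in P} X_r$ by $\la_p(\xi) \eta = \xi \eta$.
The adjoint $\la_p(\xi)^*$ is multiplication by $\xi^*$ on $X_r$ when $r \in pP$, and it is zero on the other summands.
This representation is injective, and $\T_\la(X) := \ca(\la)$.

\subsection{Constructible ideals and the cores}

A \emph{word} in $t$ is a non-empty formal product of letters $t_p(\xi)$ and $t_p(\xi)^*$; we use the same symbol for the operator that it defines.
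Attach to these two letters the bijection $P \to pP$, $r \mapsto pr$, and its inverse, respectively.
By composition, each word determines a partial map $r \mapsto gr$ of $P$, where $g \in G$ is the corresponding product of the elements $p^{\pm 1}$.
We call $g$ the \emph{degree} of the word, and the domain of this partial map its \emph{domain}.
For example, a word in
\[
t_{p_1}(X_{p_1})^* t_{q_1}(X_{q_1}) \cdots t_{p_n}(X_{p_n})^* t_{q_n}(X_{q_n})
\]
has domain $q_n^{-1} p_n \cdots q_1^{-1} p_1 P$, where $q^{-1} Z := \{r \in P \mid qr \in Z\}$.
The domains, together with $\emptyset$, form the family $\J$ of \emph{constructible right ideals} of Li \cite{Li12}.

Words of degree $e$ are called \emph{neutral}, and $\bB_t$ is their closed linear span.
For $\Bx \in \J$, the \emph{core} $\bK_{\Bx,t}$ is the closed linear span of the neutral words with domain $\Bx$.
Adjacent letters of the same kind can be merged, so these are the cores $\bK_{\Bx,t_*}$ of \cite{KP25, KP26}.

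The partial map of a neutral word is the identity of its domain, and any word $b$ has the same domain as the neutral word $b^*b$.
It follows that $\J$ is closed under intersections, that the cores are selfadjoint, and that
\begin{equation}\label{Eq:cores}
\bK_{\Bx,t} \bK_{\By,t} \subseteq \bK_{\Bx \cap \By, t} \quad \text{for } \Bx, \By \in \J.
\end{equation}
In particular, the cores are C*-algebras.

Let $b$ be a word in $\la$ of degree $g$ and domain $\Bx$, and let $b^t$ be the same word in $t$.
Then $b X_r = (0)$ for $r \notin \Bx$.
For $r \in \Bx$, $\eta \in X_r$ and $\zeta \in X_q$ we have
\begin{equation}\label{Eq:words}
b \eta \in X_{gr}, \qquad b(\eta \zeta) = (b \eta) \zeta, \qquad b^t \, t_r(\eta) = t_{gr}(b \eta).
\end{equation}
Indeed, these assertions hold for letters and are preserved under products.
Consequently, the elements of $\bK_{\Bx,\la}$ are diagonal operators on $\F X$ that vanish on $X_r$ for $r \notin \Bx$.

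\subsection{Fock covariance}

A representation $t$ is \emph{Fock covariant} if the assignment $b \mapsto b^t$ on neutral words extends to a $*$-homomorphism
\[
\pi_t \colon \bB_\la \to \bB_t.
\]
This rephrases the definition in \cite{KP25, KP26}, which asks that $t$ annihilate the kernel of $\la$ on the fixed point algebra of the universal Toeplitz algebra.
Note that $\pi_t(\bK_{\Bx,\la}) = \bK_{\Bx,t}$.
The next observation is \cite[Remark 3.3]{KP25}.

\begin{lemma}\label{L:iso}
If $t$ is an injective Fock covariant representation of a product system $X$, then $\pi_t$ is injective on each core.
\end{lemma}

\begin{proof}
Let $b \in \bK_{\Bx,\la}$ with $\pi_t(b) = 0$.
For $r \in \Bx$ and $\eta \in X_r$, \eqref{Eq:words} gives $t_r(b\eta) = \pi_t(b) t_r(\eta) = 0$, and so $b \eta = 0$.
Hence $b = 0$.
\end{proof}

We say that $t$ \emph{factors through} $\T_\la(X)$ if $\la_p(\xi) \mapsto t_p(\xi)$ extends to a $*$-homomorphism on $\T_\la(X)$.
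Such a representation is Fock covariant.
We quote the following standard consequences of the theory of Fell bundles.

\begin{theorem}\label{T:fell}
Suppose that $t$ is a representation of a product system $X$ over $P \subseteq G$.
\begin{enumerate}
\item The Fock representation is equivariant. If $t$ is equivariant, then $\bB_t$ is the fixed point algebra $[\ca(t)]_e$, and it is the range of a conditional expectation on $\ca(t)$.
\item If $G$ is amenable, $t$ is equivariant and $\bB_t$ is exact (resp.\ nuclear), then $\ca(t)$ is exact (resp.\ nuclear).
\item If $G$ and $\bB_\la$ are exact, then $\T_\la(X)$ is exact.
\item If $G$ is amenable and $t$ is Fock covariant, then $t$ factors through $\T_\la(X)$.
\end{enumerate}
\end{theorem}

For (i), and for the fact that $\T_\la(X)$ is the reduced C*-algebra of the Fell bundle of its spectral subspaces, see \cite[Proposition 4.1]{DKKLL22} and \cite[Section 2]{KP25}.
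Over an amenable group the full and reduced C*-algebras of a Fell bundle coincide \cite[Theorem 20.7 and Proposition 20.2]{Exe17}, which gives (iv).
Items (ii) and (iii) are then \cite[Propositions 25.10 and 25.12]{Exe17}.

\subsection{Exactness of the cores}

All the results of this section are derived from the following proposition.

\begin{proposition}\label{P:cores}
Suppose that $t$ is a representation of a product system $X$ over $P \subseteq G$, and that all the cores of $t$ are exact.
If a C*-norm $\ga$ on $\ca(t) \odot D$ is minimal on every core, then it is minimal on $\bB_t$.
\end{proposition}

\begin{proof}
Enumerate a finite $\cap$-closed subset of $\J$ as $\Bx_1, \dots, \Bx_n$, in such a way that $\Bx_i \subseteq \Bx_j$ implies $i \leq j$.
Put $J_k := \bK_{\Bx_1,t} + \dots + \bK_{\Bx_k,t}$.
By \eqref{Eq:cores} we have $J_k \bK_{\Bx_{k+1},t} \subseteq J_k$ for $k < n$.
Lemma~\ref{L:glue} and induction show that each $J_k$ is a C*-algebra on which $\ga$ is minimal.
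As the subset varies, the algebras $J_n$ form a directed family with dense union in $\bB_t$.
Since $\ga$ and $\|\cdot\|_{\min}$ are cross norms, they agree on $\bB_t \odot D$.
\end{proof}

\begin{theorem}\label{T:exact}
Suppose that $t$ is a representation of a product system $X$ over $P \subseteq G$.
Then $\bB_t$ is exact if and only if all the cores of $t$ are exact.
When $G$ is amenable and $t$ is equivariant, this is also equivalent to exactness of $\ca(t)$.
\end{theorem}

\begin{proof}
Assume that the cores are exact.
By Lemma~\ref{L:exact} with $C = \ca(t)$, each $\ga_L$ is minimal on every core, and hence on $\bB_t$ by Proposition~\ref{P:cores}.
By Lemma~\ref{L:exact} again, $\bB_t$ is exact.
Theorem~\ref{T:fell}(ii) leads from $\bB_t$ to $\ca(t)$.
The converse implications hold because C*-subalgebras inherit exactness.
\end{proof}

\begin{corollary}\label{C:exact}
Suppose that $X$ is a product system over $P \subseteq G$ with $G$ exact, and that $t$ is an injective representation that factors through $\T_\la(X)$.
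These conditions are equivalent:
\begin{enumerate}
\item $\T_\la(X)$ is exact;
\item $\ca(t)$ is exact;
\item all the cores of $t$ are exact.
\end{enumerate}
For amenable $G$ this applies to every injective Fock covariant representation.
\end{corollary}

\begin{proof}
Passing to a quotient and then to subalgebras gives (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).
If (iii) holds, then the cores of $\la$ are exact by Lemma~\ref{L:iso}.
Hence $\bB_\la$ is exact by Theorem~\ref{T:exact}, and (i) follows from Theorem~\ref{T:fell}(iii).
The last assertion follows from Theorem~\ref{T:fell}(iv), since amenable groups are exact.
\end{proof}

\subsection{Nuclear embeddability of the cores}

We now apply Proposition~\ref{P:cores} to all C*-norms.

\begin{theorem}\label{T:nuclear}
Suppose that $X$ is a product system over $P \subseteq G$ with $G$ amenable, and that $t$ is an equivariant representation.
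These conditions are equivalent:
\begin{enumerate}
\item the inclusion $\bK_{\Bx,t} \hookrightarrow \bB_t$ is nuclear for each $\Bx \in \J$;
\item for every $D$, all C*-norms on $\ca(t) \odot D$ are minimal on every core;
\item $\bB_t$ is nuclear;
\item $\ca(t)$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
[(i) $\Rightarrow$ (ii)].
The inclusions of the cores in $\ca(t)$ are nuclear as well, and Lemma~\ref{L:nuclear}(i) applies.

\smallskip\noindent
[(ii) $\Rightarrow$ (iii)].
The cores are exact by Lemma~\ref{L:exact}.
By Proposition~\ref{P:cores}, all C*-norms on $\ca(t) \odot D$ are minimal on $\bB_t$.
Now use Lemma~\ref{L:nuclear}(ii) with the expectation of Theorem~\ref{T:fell}(i).

\smallskip\noindent
[(iii) $\Rightarrow$ (i)].
Restrict the nuclear map $\id_{\bB_t}$ to a core.

\smallskip\noindent
[(iii) $\Leftrightarrow$ (iv)].
One direction is Theorem~\ref{T:fell}(ii), and the other is the last assertion of Lemma~\ref{L:nuclear}.
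\end{proof}

\section{Compactly aligned product systems}\label{S:ca}

\subsection{Finitely aligned semigroups}

For $p, q \in P$ write $p \leq q$ if $q \in pP$.
An element $s$ of a set $Z \subseteq P$ is \emph{minimal} in $Z$ if every $r \in Z$ with $r \leq s$ satisfies $s \leq r$.
A right ideal $\Bx$ is \emph{finitely generated} if $\Bx = s_1 P \cup \dots \cup s_m P$ for some $m \geq 0$.
When $m$ is as small as possible, each $s_i$ is minimal in $\Bx$.
Indeed, if $r \in \Bx$ and $r \leq s_i$, then $s_j \leq r \leq s_i$ for some $j$, and $j = i$ because $s_i$ cannot be omitted.
The monoid $P$ is \emph{finitely aligned} if all the right ideals $pP \cap qP$ are finitely generated.

\subsection{Compact alignment over finitely aligned semigroups}

We write $\L$ and $\K$ for the adjointable and the compact operators between Hilbert modules.
A product system is \emph{saturated} if $[X_p X_q] = X_{pq}$ for all $p, q \in P$.
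Multiplication then identifies $X_p \otimes_A X_q$ with $X_{pq}$, and we obtain $*$-homomorphisms
\[
i_p^{pq} \colon \L(X_p) \to \L(X_{pq}); \quad S \mapsto S \otimes \id_{X_q}.
\]

\begin{definition}[{\cite[Definition 4.8]{KP26}}]
A saturated product system $X$ over a finitely aligned $P$ is \emph{compactly aligned} if
\[
i_p^w(\K(X_p)) \, i_q^w(\K(X_q)) \subseteq \K(X_w)
\]
whenever $p, q \in P$ and $w$ is minimal in $pP \cap qP$.
\end{definition}

The next proposition contains \cite[Proposition 4.6 and Corollary 4.12]{KP26}.
We add one letter at a time and work at minimal elements throughout, so that no normal form for words is required.

\begin{proposition}\label{P:compact}
Suppose that $X$ is a compactly aligned saturated product system over a finitely aligned $P \subseteq G$.
Let $b$ be a word in $\la$ of degree $g$ and domain $\Bx$.
Then $\Bx$ is finitely generated, and $b|_{X_s} \in \K(X_s, X_{gs})$ for every minimal element $s$ of $\Bx$.
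\end{proposition}

\begin{proof}
Cohen's Factorisation Theorem gives $X_p = A X_p = X_p A$.
We may therefore assume that the rightmost letter of $b$ is $\la_e(a)$ for some $a \in A$, and we induct on the number of letters to its left.

If $b = \la_e(a)$, then $\Bx = P = eP \cap eP$.
Write $a = a_1 a_2$ in $A = \K(X_e)$.
For minimal $s$, the operator $b|_{X_s} = i_e^s(a_1) i_e^s(a_2)$ is compact by compact alignment.

Assume the statement for a word $c$ of degree $h$ and domain $\By$.
It then holds for $\la_p(\xi) c$, which has the same domain.
It remains to treat $b = \la_p(\xi)^* c$, whose domain is $\Bx = \{ r \in \By \mid hr \in pP \}$.
Write $\By = \bigcup_{j=1}^m u_j P$ with each $u_j$ minimal in $\By$.
Then $h u_j \in P$, and the translate of $\Bx$ by $h$ in $G$ is
\begin{equation}\label{Eq:domain}
h \Bx = \bigcup_{j=1}^m (h u_j P \cap pP).
\end{equation}
By finite alignment $h \Bx$ is finitely generated, and hence so is $\Bx$.

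Let $s$ be minimal in $\Bx$.
Write $s = uq$, where $u$ is one of the $u_j$ and $q \in P$, and put $v := hu$ and $w := hs = vq$.
Translation by $h$ is an order isomorphism of $\Bx$ onto $h\Bx$.
Thus $w$ is minimal in $h \Bx$, and by \eqref{Eq:domain} it is minimal in the subset $vP \cap pP$.
The operator $c|_{X_u}$ is compact by the inductive hypothesis, so we may factorise
\[
c|_{X_u} = k S \quad \text{and} \quad \xi = k' \xi',
\]
with $k \in \K(X_v)$, $S \in \K(X_u, X_v)$, $k' \in \K(X_p)$ and $\xi' \in X_p$.
By \eqref{Eq:words} we have $c|_{X_s} = c|_{X_u} \otimes \id_{X_q}$, and therefore
\[
b|_{X_s} = \la_p(\xi')^*|_{X_w} \circ \big( i_p^w(k')^* \, i_v^w(k) \big) \circ (S \otimes \id_{X_q}).
\]
The middle factor is compact by compact alignment, and the outer factors are adjointable.
\end{proof}

\subsection{From the coefficient algebra to the cores}

For $s \in P$ let $E_s$ be the projection of $\F X$ onto $\bigoplus_{r \in sP} X_r$.
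It commutes with $\bB_\la$, although it need not belong to $\T_\la(X)$.

\begin{lemma}\label{L:cut}
Suppose that $X$ is a compactly aligned saturated product system over a finitely aligned $P \subseteq G$, and that $t$ is a Fock covariant representation.
If $s$ is minimal in $\Bx \in \J$, then $\bK_{\Bx,\la} E_s \subseteq [\la_s(X_s) \la_s(X_s)^*] \subseteq \bB_\la$, and there is a $*$-homomorphism
\[
\phi_s \colon \bK_{\Bx,t} \to [t_s(X_s) t_s(X_s)^*]; \quad \pi_t(b) \mapsto \pi_t(b E_s) \quad \text{for } b \in \bK_{\Bx,\la}.
\]
\end{lemma}

\begin{proof}
Let $b \in \bK_{\Bx,\la}$.
The $*$-homomorphism $S \mapsto \bigoplus_{r \in sP} i_s^r(S)$ from $\L(X_s)$ to $\L(\F X)$ sends the rank one operator $\theta_{\xi,\eta}$ to $\la_s(\xi) \la_s(\eta)^*$.
By \eqref{Eq:words} it sends $b|_{X_s}$ to $b E_s$.
Since $b|_{X_s}$ is compact by Proposition~\ref{P:compact}, the first assertion follows.

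The map $b \mapsto \pi_t(b E_s)$ is a $*$-homomorphism on $\bK_{\Bx,\la}$.
It vanishes whenever $\pi_t(b)$ does, because $(b E_s)^* (b E_s) = b^* (b E_s)$.
Hence it descends to $\bK_{\Bx,t}$.
\end{proof}

\begin{proposition}\label{P:coeff}
Suppose that $X$ is a compactly aligned saturated product system over a finitely aligned $P \subseteq G$, and that $t$ is a Fock covariant representation.
If a C*-norm $\ga$ on $\ca(t) \odot D$ is minimal on $t_e(A)$, then it is minimal on every core.
\end{proposition}

\begin{proof}
As $\bK_{\emptyset,t} = \pi_t(\bK_{\emptyset,\la}) = (0)$, we may take $\Bx \in \J$ to be non-empty.
By Proposition~\ref{P:compact} we have $\Bx = \bigcup_{i=1}^m s_i P$ with each $s_i$ minimal in $\Bx$.
By the C*-identity it suffices to prove that $\ga(z) \leq \|z\|_{\min}$ for selfadjoint $z \in \bK_{\Bx,t} \odot D$.
Put $z_i := (\phi_{s_i} \otimes \id)(z)$.
Lemma~\ref{L:module}, with $K = t_e(A)$ and $Y = t_{s_i}(X_{s_i})$, gives
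\begin{equation}\label{Eq:parts}
\ga(z_i) = \|z_i\|_{\min} \leq \|z\|_{\min}.
\end{equation}

Lift $z$ to a selfadjoint $y \in \bK_{\Bx,\la} \odot D$, and put $y_i := y (E_{s_i} \otimes 1)$.
By Lemma~\ref{L:cut}, the elements $y, y_1, \dots, y_m$ lie in $\bB_\la \odot D$.
They are selfadjoint, they commute, and
\[
\prod_{i=1}^m (y - y_i) = y^m \Big( \prod_{i=1}^m (1 - E_{s_i}) \otimes 1 \Big) = 0,
\]
since $\prod_i (1 - E_{s_i})$ is the projection onto $\bigoplus_{r \notin \Bx} X_r$.
Applying $\pi_t \otimes \id$, we see that $z, z_1, \dots, z_m$ generate a commutative C*-subalgebra of $\ca(t) \otimes_\ga D$ in which
\[
\prod_{i=1}^m (z - z_i) = 0.
\]
Each character $\chi$ of this subalgebra thus satisfies $\chi(z) = \chi(z_i)$ for some $i$.
By \eqref{Eq:parts} we conclude that $\ga(z) \leq \max_i \ga(z_i) \leq \|z\|_{\min}$.
\end{proof}

\subsection{Exactness}

Taking $\ga = \ga_L$ in Proposition~\ref{P:coeff} gives Theorem D.

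\begin{theorem}\label{T:faexact}
Suppose that $X$ is a compactly aligned saturated product system over a finitely aligned $P \subseteq G$ with $G$ exact, and that $t$ is an injective representation that factors through $\T_\la(X)$.
Then exactness of $A$ is equivalent to exactness of $\ca(t)$.
This applies to $t = \la$ and, for amenable $G$, to every injective Fock covariant representation.
\end{theorem}

\begin{proof}
If $A \simeq t_e(A)$ is exact, then by Lemma~\ref{L:exact} each $\ga_L$ is minimal on $t_e(A)$, and hence on every core by Proposition~\ref{P:coeff}.
So the cores are exact, and Corollary~\ref{C:exact} applies.
The converse holds because $A$ embeds in $\ca(t)$.
\end{proof}

\subsection{Nuclearity}

Taking an arbitrary $\ga$ gives Theorem E.

\begin{theorem}\label{T:fanuclear}
Suppose that $X$ is a compactly aligned saturated product system over a finitely aligned $P \subseteq G$ with $G$ amenable, and that $t$ is an equivariant Fock covariant representation.
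Then nuclearity of the inclusion $t_e(A) \hookrightarrow \bB_t$ is equivalent to nuclearity of $\ca(t)$.
\end{theorem}

\begin{proof}
If the inclusion is nuclear, then by Lemma~\ref{L:nuclear}(i) all C*-norms on $\ca(t) \odot D$ are minimal on $t_e(A)$, and hence on every core by Proposition~\ref{P:coeff}.
So $\ca(t)$ is nuclear by Theorem~\ref{T:nuclear}.
Conversely, if $\ca(t)$ is nuclear, then so is $\bB_t$ by the same theorem, and we restrict $\id_{\bB_t}$ to $t_e(A)$.
\end{proof}

For strongly finitely aligned $P$ the following consequence is \cite[Corollary 4.23]{KP26}, and we deduce it in the same way.

\begin{corollary}\label{C:fock}
Suppose that $X$ is a compactly aligned saturated product system over a finitely aligned $P \subseteq G$ with $G$ amenable.
Then nuclearity of $A$ is equivalent to nuclearity of $\T_\la(X)$.
\end{corollary}

\begin{proof}
If $A$ is nuclear, apply Theorem~\ref{T:fanuclear} to $\la$.
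For the converse, consider the compression of $\T_\la(X)$ to the summand $X_e$.
It annihilates a word unless the word is neutral and its domain contains $e$.
In that case the compression lies in $\K(X_e) = A$ by Proposition~\ref{P:compact}.
We obtain a conditional expectation onto $\la_e(A) \simeq A$, and Lemma~\ref{L:nuclear} applies.
\end{proof}

\begin{example}
Let $P$ be a finitely generated submonoid of an abelian group.
Its ideals are finitely generated by Dickson's Lemma, so Theorem~\ref{T:fanuclear} and Corollary~\ref{C:fock} apply to it.
Any two principal ideals of $P$ intersect.
Hence, as noted in \cite{KP26}, $P$ is strongly finitely aligned only when all these intersections are principal.
This fails already for $P = \{0, 2, 3, 4, \dots\}$, where $(2 + P) \cap (3 + P) = \{5, 6, 7, \dots\}$.
\end{example}

\end{document}
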